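# Droplet formation and remelting of a Rydberg dressed condensate in the collective regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We treat the collective many-body interaction in a weakly Rydberg dressed Bose-Einstein condensate without a variational ansatz or a local density approximation. An exact formula for its second variation shows that it favors structure on the blockade scale throughout the collective regime. We prove that the ground state is density modulated when the kinetic and contact energies are small compared with the collective light shift per atom, and that the modulation dies out in the opposite limit. The bounds are uniform in the volume and fix the remelting density up to a constant factor. Without kinetic and contact energy, the ground state in a box is a finite array of pointlike superatoms.

&nbsp;

The phases that a quantum gas can form depend on the range and shape of its interaction potential. Off-resonant coupling to a Rydberg level gives neutral atoms a strong interaction with a range of micrometers [1–3], which has been observed with atom pairs and in optical lattices [4,5]. In a condensate, thousands of atoms lie within this range, and the blockade between Rydberg excitations makes the interaction collective [6]. In this letter, we derive the consequences of the exact collective interaction for the ground state of the condensate.

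Two descriptions have been in use. The first keeps only the soft-core pair potential. Its Fourier transform changes sign, which leads to rotons and droplet crystals [2,7,8], and it remains the standard model [9]. For such potentials, Lewin and Nam proved that the uniform solution of the Gross-Pitaevskii equation is not a ground state at any sufficiently high density [10]. However, the pair potential fails above a density $n_c$ at which the blockade spheres of the excitations overlap. Honer, Weimer, Pfau and Büchler identified this crossover and described the regime above it by a variational energy $E_{\rm eff}[n]$ [6]. Balewski et al. obtained a similar function from a superatom model [11]. Both functions are local and convex in the density, so they give a uniform condensate in a box and a smooth Thomas-Fermi profile in a trap. The two descriptions thus disagree above $n_c$, where neither is controlled on the scale of the blockade radius. We know of no treatment of this ground state that is both nonlocal and collective.

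Here, we show that the modulated state survives arbitrarily far into the collective regime if the atoms are heavy enough and their contact repulsion is weak enough, which the local theory misses. At fixed parameters it melts again at high density, which the pair theory misses. The proofs need no small parameter in the Rydberg gas and no assumption about its gap or correlations. We borrow one idea from the theory of classical pair energies: a potential with a flat top is incompatible with smooth minimizers [12,13].

We consider the setup of Ref. [6], with Rabi frequency $\Omega$, red detuning $\Delta<0$ and van der Waals repulsion $C_6/r^6$, and set $\hbar=1$. For mean density $n$, the natural energy $\lambda$ and length $\xi$ are those of the scaling theory [14],

$$\lambda=C_6/\xi^6=\tfrac12\Omega\sqrt{n\xi^3}. \tag{1}$$

In these units the detuning is $\delta=|\Delta|/\lambda=(n_c^2/2n^2)^{1/5}$, where $n_c=4|\Delta|^{5/2}/(\Omega^2\sqrt{C_6/2})$. The whole collective regime therefore lies in $0<\delta\le1$. The internal Hamiltonian of atoms at positions $x_i$ is

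$$H=\sum_i\big(\delta P_i-\sqrt{\nu_i}\,\sigma^x_i\big)+\sum_{i<j}V(x_i-x_j)P_iP_j , \tag{2}$$

with $V(x)=|x|^{-6}$ and $P_i$ the projector on the Rydberg state. Physical atoms have $\nu_i=1/n\xi^3$. We allow arbitrary positive weights, regard them as a measure $\nu$, and write $E[\nu]$ for the ground state energy. The box is periodic, with integer side $L\ge4$ and nearest-image distances.

We show below that $E$ extends to a weakly continuous functional on all finite positive measures. Weak dressing means $n\xi^3=4\lambda^2/\Omega^2\to\infty$ at fixed $\delta$ and $L$. In this limit, the measure of atoms drawn from a condensate $\sqrt n\,\phi$ converges to $\phi^2dx$ by the law of large numbers. Within the Born-Oppenheimer and Gross-Pitaevskii framework of Ref. [6], the energy is then

$$F[\phi]=\int\big(\kappa|\nabla\phi|^2+\gamma\phi^4\big)+E[\phi^2],\qquad \int\phi^2=L^3, \tag{3}$$

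where we may take $\phi\ge0$. The kinetic and contact terms have the coefficients

$$\kappa=\frac1{2m\xi^2\varepsilon},\qquad \gamma=\frac{g_sn}{2\varepsilon},\qquad \varepsilon=\frac{\Omega^2}{4\lambda}. \tag{4}$$

Here $m$ is the atomic mass, $g_s\ge0$ the contact coupling, and $\varepsilon$ the scale of the collective light shift per atom. We measure structure on the blockade scale by

$$\mathcal M=L^{-3}\|\phi-G*\phi\|_2^2=\sum_q\big[1-(1+q^2)^{-2}\big]^2|\phi_q|^2, \tag{5}$$

where $G(x)=e^{-|x|}/8\pi$ and $\sum_q|\phi_q|^2=1$. This is a smoothed fraction of atoms with momentum above $1/\xi$. The letters $c$ and $C$ denote positive constants that may change from line to line. Unless stated otherwise, they are independent of $L$, $\kappa$, $\gamma$ and $\delta\in(0,1]$.

**Theorem.** *For $0<\delta\le1$ and $\kappa>0$:*

*(i) Every ground state of $F$ has $\mathcal M\le10/(\kappa+\gamma)$.*

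*(ii) If $\kappa+\gamma\le c$, the uniform condensate is unstable. For every $0<\tau\le c$ there is a normalized $\phi$ with $|\phi^2-1|\le C\tau$ and $F[\phi]\le F[1]-c\tau^2L^3$.*

*(iii) If $\kappa+\gamma\le c$, every ground state has $\mathcal M\ge c$.*

*For $\kappa=\gamma=0$ and any $\delta>0$:*

*(iv) Let $V_{\rm ext}$ be Lipschitz, and let $\nu$ minimize $E[\nu]+\int V_{\rm ext}\,d\nu$ at fixed mass. Each level set of $V_{\rm ext}$ contains only finitely many points of the support of $\nu$. In particular, the support is finite without a trap and has zero volume in a harmonic trap.*

We begin with exact identities for finitely many atoms. Write a state as $\sum_S\chi(S)\prod_{z\in S}\sqrt{\nu_z}\,|S\rangle$, where $S$ is the set of excited atoms. The scalar product becomes $\langle\chi,\chi'\rangle=\sum_S\chi(S)\chi'(S)\prod_{z\in S}\nu_z$. Let $(a_z\chi)(S)=\chi(S\cup z)$ for $z\notin S$, and zero otherwise. Then

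$$(H\chi)(S)=D(S)\chi(S)-\int (a_z\chi)(S)\,d\nu(z)-\sum_{z\in S}\chi(S\setminus z), \tag{6}$$

where $D(S)$ is the detuning and interaction energy of $S$. In this form $H$ is linear in $\nu$.

Let $\psi>0$ be the normalized ground state, which is unique by the Perron-Frobenius theorem. Put $K=H-E\ge0$ and $U_x(S)=\sum_{z\in S}V(x-z)$. Evaluating Eq. (6) at $S\cup x$ gives

$$a_xK=(K+\delta+U_x)\,a_x-1 \tag{7}$$

on sets that do not contain $x$. This is an analogue of the pull-through formula of field theory [15]. For arbitrary points $x,y$, define

$$\begin{aligned}v_x&=R_x\psi, & R_x&=(K+\delta+U_x)^{-1},\\ v_{xy}&=R_{xy}(v_x+v_y), & R_{xy}&=\big(K+2\delta+V(x-y)+U_x+U_y\big)^{-1}.\end{aligned} \tag{8}$$

An infinite potential means restriction to the sets on which it is finite, so $v_{xx}=0$. Both resolvents have nonnegative entries, because the operators being inverted are positive definite and have nonpositive off-diagonal entries. For an atom $z$, Eq. (7) gives $a_z\psi=v_z$ and $a_zv_x=v_{xz}$.

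We set $s(x)=\langle\psi,v_x\rangle$ and $f(x)=\|v_x\|^2$. The scalar product obeys $\langle\chi,\sum_{z\in S}w(z)\,\chi\rangle=\int w(z)\|a_z\chi\|^2d\nu(z)$ for any function $w$. Hence $f\,d\nu$ is the density of Rydberg excitations, and

$$s(x)=\langle v_x,Kv_x\rangle+\delta f(x)+\int V(x-z)\|v_{xz}\|^2d\nu(z),\qquad s\le\sqrt f\le\frac1\delta . \tag{9}$$

Now change the weights to $\nu+th$, and write $s(h)=\int s\,dh$, and likewise $f(h)$, $v(h)$ and $a(h)$. The perturbation of $H$ is $-t\,a(h)$. Perturbation theory gives $E'=-s(h)$ and $E''=-2\langle\psi,a(h)\chi\rangle$, where $\chi=K^{-1}v(h)^\perp$ and $v(h)^\perp=v(h)-s(h)\psi$. By Eq. (7),

$$a_x\chi=R_x\Big[\chi+\int v_{xy}\,dh(y)-s(h)v_x\Big].$$

Taking the scalar product with $\psi$ and integrating over $x$, we obtain

$$E'=-s(h),\qquad E''=2s(h)f(h)-T(h,h)-2X(h,h), \tag{10}$$

with $T(h,h)=\iint T(x,y)\,dh(x)\,dh(y)$ and

$$T(x,y)=\langle v_x+v_y,R_{xy}(v_x+v_y)\rangle,\qquad X(h,h)=\langle v(h)^\perp,K^{-1}v(h)^\perp\rangle\ge0 .$$

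Thus the nonlocal light shift $-\varepsilon s(x)$ replaces $E_{\rm eff}'[n]$ up to a constant, and $E''$ is the effective pair interaction at any density. As $\nu\to0$, its kernel tends to $2V/[\delta^3(2\delta+V)]$, which is the soft-core potential of Refs. [1,2]. The term $T$ describes two simultaneous excitations. The term $X$ is a static susceptibility of the surrounding Rydberg gas and always lowers the energy.

To pass to continuous densities, we need $v_x$ to be Lipschitz in $x$. Away from the atoms, a directional derivative obeys $R_x^{-1}\partial v_x=-(\partial U_x)v_x$. Since $R_x^{-1}\ge U_x$, the Cauchy-Schwarz inequality gives

$$\langle\partial v_x,R_x^{-1}\partial v_x\rangle\le\Big\langle v_x,\frac{(\partial U_x)^2}{U_x}v_x\Big\rangle\le36\int\frac{V(x-z)}{|x-z|^2}\|v_{xz}\|^2d\nu(z).$$

The integrand is bounded, because $\|v_{xz}\|\le2/[\delta(2\delta+V(x-z))]$. As $v_x$ is also continuous at the atoms,

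$$\|(K+\delta)^{1/2}(v_x-v_y)\|\le A|x-y|, \tag{11}$$

with $A$ depending only on $\delta$ and the total mass. The functions $s$ are therefore uniformly bounded and uniformly Lipschitz. Integrating $E'=-s(h)$ along the segment between two measures shows that $E$ has a unique weakly continuous extension, which decreases as $\nu$ increases. Ground states then exist by compactness. Below, we always argue with finitely many atoms on a fine grid and take the limit in the resulting energy inequalities.

Next, we bound the energy by dividing the box into unit cubes $Q$, as in the theory of superstable interactions [16]. Assume that the total mass is at most $L^3$, and let $N_Q=\int_Qf\,d\nu$ be the mean number of excitations in $Q$. We have $V\ge1/27$ within a cube and $|\langle\sigma^x_i\rangle|\le2\langle P_i\rangle^{1/2}$. Therefore

$$0\ge E\ge\sum_Q\Big[\tfrac1{54}N_Q(N_Q-1)-2\sqrt{\nu(Q)N_Q}\Big]. \tag{12}$$

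If $\rho$ is the average of the $N_Q$, the right side is at least $L^3[\rho(\rho-1)/54-2\sqrt\rho\,]$. If $\rho_2$ is their root mean square, Eq. (12) implies $\rho_2^2-\rho_2\le108\sqrt{\rho_2}$. These two inequalities give

$$E\ge-5L^3,\qquad \sum_QN_Q^2\le24^2L^3 . \tag{13}$$

Using the ground state for the density $\phi^2$ as a trial state for $\tilde\phi^2$ changes only the drive term. Since $\sum_QN_Q\le24L^3$, we find

$$E[\tilde\phi^2]\le E[\phi^2]+10L^{3/2}\|\tilde\phi-\phi\|_2 . \tag{14}$$

For an upper bound at uniform density, take in each $Q$ the concentric cube of side $1/2$. Give its symmetric singly excited state the amplitude $\sin\theta$, and its unexcited state the amplitude $\cos\theta$. The product state has an energy per cube of at most $-\sin\theta\cos\theta/\sqrt2+\sin^2\theta+C\sin^4\theta$. A small fixed $\theta$ yields

$$E[1]\le-2c_1L^3 \tag{15}$$

with a constant $c_1>0$.

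Part (i) now follows. For a ground state, $F[\phi]\le F[1]$ and Eq. (13) give

$$\kappa\int|\nabla\phi|^2+\gamma\int(\phi^2-1)^2\le5L^3 . \tag{16}$$

The weight in Eq. (5) is at most $\min(1,2q^2)$, and $|\phi-1|\le|\phi^2-1|$. Hence $(\kappa/2+\gamma)\mathcal M\le5$.

The instability comes from the behavior of $T$ at short distances $r=|x-y|$. Since $R_{xy}\le r^6$,

$$0\le T(x,y)\le2r^6[f(x)+f(y)]. \tag{17}$$

For a matching lower bound, let $B$ be the open ball of radius $r$ around $y$, and let $\Pi$ project on the sets that avoid $B$. In this paragraph $s=s(x)$ and $f=f(x)$. Points of $B$ lie within $2r$ of $x$, so Eq. (9) gives

$$\|(1-\Pi)v_x\|^2\le\int_B\|v_{xz}\|^2d\nu(z)\le64r^6s .$$

Equation (6) gives $\Pi R_x^{-1}\Pi v_x=\Pi\psi+\Pi\int_Bv_{xz}\,d\nu(z)$, and therefore

$$\langle\Pi v_x,R_x^{-1}\Pi v_x\rangle\le s+8r^3\sqrt{\nu(B)fs}.$$

On sets that avoid $B$ we have $U_y\le64U_x$, so that $\langle\Pi v_x,(\delta+U_y)\Pi v_x\rangle\le64s$. Now insert $\chi=r^6\Pi v_x$ into the variational bound $T\ge2\langle v_x+v_y,\chi\rangle-\langle\chi,R_{xy}^{-1}\chi\rangle$, and use $v_y\ge0$. The result is

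$$T(x,y)\ge r^6f-r^{12}\Big[193s+8r^3\sqrt{\nu(B)fs}\Big]\ge r^6f-Cr^{12}(1+f). \tag{18}$$

The last step holds for $r\le1$ and bounded $\nu(B)$. The blockade term therefore retains its $r^6$ onset at every density. We now turn this into an extensive gain in energy.

**Lemma.** *Let $u>0$ satisfy $|\nabla u|\le u$, $\int u^2\le L^3$ and $E[u^2]\le-c_1L^3$. There is a constant $\tau_0>0$ such that for each $0<\tau\le\tau_0$ one can find $\eta$ with*

$$E[(1+\eta)u^2]\le E[u^2]-c\tau^2L^3,\qquad\int\eta\,u^2=0. \tag{19}$$

*Moreover, $|\eta|\le1/2$, $|\eta|+|\nabla\eta|\le C\tau$, and $\eta=0$ wherever $u>C$.*

To prove this, let $\nu$ be a fine discretization of $u^2dx$, with $E[\nu]\le-c_1L^3/2$. We choose a large constant $\Lambda$, a small spacing $\ell$ with $1/\ell$ an integer, and a small penalty $\beta$, in this order. Call a cube *good* if $1/\Lambda\le\nu(Q)\le\Lambda$. Because $|\nabla u|\le u$, the density within distance 2 of a good cube is bounded above and below by constants depending only on $\Lambda$.

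Let $b_i$ be the trilinear tent functions on the lattice of spacing $\ell$, and let $p_i$ be $b_i\nu$ normalized to unit mass. Denote by $I_Q$ the lattice points in the closed cube $Q$, so that $\sum_{i\in I_Q}b_i=1$ on $Q$. Consider

$$\nu_t=(1+\eta)\nu=\nu+\sum_{Q\ {\rm good}}\ \sum_{i\in I_Q}t_{Q,i}\,p_i ,$$

where each vector $t_Q$ has zero sum and Euclidean norm $|t_Q|\le\tau$. For sufficiently small $\tau_0\le1$, depending on $\Lambda$ and $\ell$, all these $\eta$ have the auxiliary properties in the Lemma. Choose $t$ to minimize

$$E[\nu_t]+\beta\sum_Q|t_Q|^2 .$$

Comparison with $t=0$ gives $E[\nu_t]\le E[\nu]-\beta\sum_Q|t_Q|^2$. It therefore suffices to show that $|t_Q|=\tau$ in at least $cL^3$ cubes. From here on, $N_Q$, $s$, $f$ and $T$ refer to the minimizing $\nu_t$.

We first show that many good cubes contain excitations. The bound on the drive term used in Eq. (12) gives $\sum_Q\sqrt{\nu_t(Q)N_Q}\ge c_1L^3/4$. By Hölder's inequality and Eq. (13), any $\vartheta L^3$ cubes contribute at most $C\vartheta^{1/4}L^3$ to this sum. At most $L^3/\Lambda$ cubes have $\nu(Q)>\Lambda$. The cubes with $\nu(Q)<1/\Lambda$ or $N_Q<1/\Lambda$ contribute at most $C\Lambda^{-1/2}L^3$. For a large fixed $\Lambda$, the good cubes with $N_Q\ge1/\Lambda$ thus carry at least half of the sum, and there are at least $cL^3$ of them.

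Suppose that one of these cubes has $|t_Q|<\tau$. Let $f_*$ be the largest of the averages $\int f\,dp_i$ with $i\in I_Q$. The tents cover $Q$, so $N_Q\le Cf_*$, and hence $f_*\ge c$ with a constant independent of $\ell$. Take $h=\sum_{i\in I_Q}w_ip_i$ with $\sum_iw_i=0$. The first-order condition at the minimum gives $|s(h)|\le2\beta|w|$. We also have $|f(h)|\le C_\ell f_*|w|$, where $C_\ell$ may depend on $\ell$. The second-order condition, together with Eq. (10) and $X\ge0$, then gives

$$J(w)\equiv\omega|w|^2-T(h,h)\ge0,\qquad \omega=C_\ell\,\beta f_* . \tag{20}$$

Consequently $\sqrt J$ obeys the triangle inequality on vectors of zero sum. For two distinct tents, with $T_{ij}=T(p_i,p_j)$ and unit vectors $e_i$,

$$J(e_i-e_j)=2\omega+2T_{ij}-T_{ii}-T_{jj}.$$

Start from the tent that attains $f_*$ and take 30 lattice steps along an axis within $Q$, which is possible for $\ell\le1/60$. Points in equal or adjacent tents are at most $5\ell$ apart. By Eq. (17), each step has

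$$J\le2\omega+8f_*(5\ell)^6 .$$

Points in the two end tents are between $28\ell$ and $33\ell$ apart. Since $f_*\ge c$, Eq. (18) gives $2T_{ij}\ge f_*(28\ell)^6$ for this pair once $\ell$ is small enough. The end pair therefore has

$$J\ge f_*(28\ell)^6-8f_*(5\ell)^6 .$$

The triangle inequality now requires

$$28^6\le8\cdot5^6\,(30^2+1)+1800\,C_\ell\beta/\ell^6 .$$

The left side exceeds $4.8\times10^8$, while the first term on the right is below $1.2\times10^8$. For small fixed $\beta$ this is a contradiction, so $|t_Q|=\tau$. No constant depends on the discretization. Refining it along a subsequence on which $t$ converges proves the Lemma.

Part (ii) is the case $u=1$, which is allowed by Eq. (15). For $\phi^2=1+\eta$, the kinetic and contact energies rise by at most $C(\kappa+\gamma)\tau^2L^3$. For small $\kappa+\gamma$, this is less than half the gain in Eq. (19).

For part (iii), let $\phi$ be a ground state, and assume that $\mathcal M$ is small and $\gamma\le1$. Since $\int\phi^4\ge L^3$, we have $E[\phi^2]\le E[1]$. The function $u=G*\phi$ satisfies $|\nabla u|\le u$, $\int u^4\le\int\phi^4$ and $(1-\sqrt{\mathcal M})^2L^3\le\int u^2\le L^3$. Equation (14) gives

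$$E[u^2]\le E[\phi^2]+10\sqrt{\mathcal M}\,L^3\le-c_1L^3 .$$

Apply the Lemma with $\tau=\tau_0$, and let $\tilde\phi$ be $u\sqrt{1+\eta}$ multiplied by the factor that restores the normalization. This factor lies between 1 and $(1-\sqrt{\mathcal M})^{-1}$, so it can only lower $E$. The kinetic energy of $\tilde\phi$ is at most $C\kappa L^3$. Its contact energy exceeds that of $\phi$ by at most $C(\gamma+\sqrt{\mathcal M})L^3$, because $\eta$ is supported where $u\le C$ and $\gamma\int\phi^4\le6L^3$ by Eq. (16). Altogether,

$$0\le F[\tilde\phi]-F[\phi]\le\big[-c+C(\kappa+\gamma+\sqrt{\mathcal M})\big]L^3 .$$

For small $\kappa+\gamma$, this bounds $\mathcal M$ from below and proves (iii).

In part (iv), the decisive term is the susceptibility $X$, which has no counterpart in the pair theory. Suppose that a level set contains infinitely many points of the support. As in Ref. [13], choose a sequence of such points $y\to x$ that approaches along a direction $e$. Fix a small closed ball $Z$ around one member of the sequence, close to $x$, on which $e\cdot(z-x)>0$. For small $r=|x-y|$ along the sequence,

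$$V(y-z)-V(x-z)\ge cr\qquad\text{on }Z .$$

In this argument, constants may depend on $\nu$, $Z$, $\delta$, $L$ and the trap, but not on $r$ or the discretization. Let $h$ be the difference of the normalized restrictions of $\nu$ to the balls of radius $r^2$ around $x$ and $y$. Discretize $\nu$ while preserving the masses of the three balls. We consider $\nu+th$ for $|t|\le\tau$, where $\tau\le1$ is less than half the mass of either small ball.

For any of these measures, $R_z^{-1}\psi\ge\delta\psi$ implies $v_z\le\psi/\delta$ pointwise. Hence $\psi(S)\le\delta^{-|S|}\psi(\emptyset)$, and normalization gives $\psi(\emptyset)\ge c$. Evaluating $R_y^{-1}v_y=\psi$ at $\emptyset$ and at $\{z\}$ gives

$$(\delta-E)\,v_y(\emptyset)\ge\psi(\emptyset),\qquad [2\delta-E+V(y-z)]\,v_y(\{z\})\ge v_y(\emptyset).$$

Thus $v_y(\{z\})\ge c$ on $Z$. Subtracting the equations for $v_x$ and $v_y$ now yields

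$$\big[(K+\delta+U_x)(v_x-v_y)\big](\{z\})=[V(y-z)-V(x-z)]\,v_y(\{z\})\ge cr$$

for $z\in Z$. By Eq. (6), the norm of the left side in $L^2(Z,\nu)$ is at most $C\|v_x-v_y\|$. It follows that $\|v_x-v_y\|\ge cr$. Together with Eqs. (11) and (17), this gives for small $r$

$$\|v(h)\|\ge cr,\quad\langle v(h),Kv(h)\rangle\le Cr^2,\quad|f(h)|\le Cr,\quad|T(h,h)|\le Cr^6 .$$

Minimize $E[\nu+th]+t\int V_{\rm ext}\,dh+r^3t^2$ over $|t|\le\tau$. Since $x$ and $y$ lie on the same level set, $|\int V_{\rm ext}\,dh|\le Cr^2$. At an interior minimum we would therefore have $|s(h)|\le Cr^2$, and hence $\|v(h)^\perp\|\ge cr$. The Cauchy-Schwarz inequality then gives

$$X(h,h)\ge\frac{\|v(h)^\perp\|^4}{\langle v(h),Kv(h)\rangle}\ge cr^2 .$$

By Eq. (10), the second derivative would be at most $Cr^3-cr^2<0$, which is impossible. The minimum is thus at $t=\pm\tau$, where the total energy is lower than at $t=0$ by at least $r^3\tau^2$. This gain survives the continuum limit and contradicts the minimality of $\nu$. The statement for a harmonic trap follows by integrating over its level sets. This completes the proof of the Theorem.

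Part (iv) implies that, for the exact interaction, the Thomas-Fermi problem with $g_s=0$ has no smooth solution. Profiles such as those in Fig. 2(b) of Ref. [6] require kinetic energy to suppress structure on the blockade scale. It also shows that the modulation becomes complete in a fixed box. As $\kappa,\gamma\to0$, every weak limit of ground state densities minimizes $E$, since smooth densities are weakly dense and $E$ is continuous. The limit has finite support, so $\int\phi\to0$ and $\mathcal M\to1$.

We now translate the result into experimental parameters. At fixed laser settings, $\kappa\propto n^{8/15}$ and $\gamma\propto n^{7/5}$. Define

$$n_m=\min\Big\{\big(m^{15}\,\Omega^{14}\,C_6\big)^{1/8},\ \big(\Omega^6/g_s^5C_6\big)^{1/7}\Big\}. \tag{21}$$

For $n\ge n_c$, the Theorem states that

$$\mathcal M\ge c\quad\text{for } n\le c\,n_m,\qquad\qquad \mathcal M\le C\,(n_m/n)^{8/15}\quad\text{for } n\ge n_m . \tag{22}$$

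The remelting density is thus $n_m$ up to a constant factor, and it is independent of the detuning. A modulated window above $n_c$ opens when the single-atom light shift $\Omega^2/4|\Delta|$ is large compared with both $g_sn_c$ and $1/m\xi_0^2$, where $\xi_0=(C_6/2|\Delta|)^{1/6}$.

The $^{87}$Rb proposal of Ref. [6] has $|\Delta|/2\pi=107$ kHz, $\Omega/2\pi=7.8$ kHz, $\xi_0=3\,\mu$m and a scattering length of 5.7 nm. At $n=10^{14}\,{\rm cm}^{-3}$, this gives $\delta\approx0.5$, $n\xi^3\approx3\times10^3$, $\kappa\approx0.09$ and $\gamma\approx6$. The contact repulsion is therefore the main obstacle to droplet formation there, and the scattering length is the first parameter to reduce.

We close with the limits of these results. The constants in (ii) and (iii) are far from optimal, so Eq. (21) gives the scaling of the boundary but not its numerical position. As in the pair theory [10], we have not proved that the modulated state is periodic. At high density we have bounded the modulation without showing that it vanishes exactly, which would require excluding spontaneous order of the Rydberg excitations themselves. Spontaneous emission and corrections to the Born-Oppenheimer and Gross-Pitaevskii descriptions are not included.

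&nbsp;

[1] G. Pupillo, A. Micheli, M. Boninsegni, I. Lesanovsky, and P. Zoller, Phys. Rev. Lett. **104**, 223002 (2010).

[2] N. Henkel, R. Nath, and T. Pohl, Phys. Rev. Lett. **104**, 195302 (2010).

[3] J. E. Johnson and S. L. Rolston, Phys. Rev. A **82**, 033412 (2010).

[4] Y.-Y. Jau et al., Nat. Phys. **12**, 71 (2016).

[5] J. Zeiher et al., Nat. Phys. **12**, 1095 (2016).

[6] J. Honer, H. Weimer, T. Pfau, and H. P. Büchler, Phys. Rev. Lett. **105**, 160404 (2010); arXiv:1004.2499.

[7] F. Cinti et al., Phys. Rev. Lett. **105**, 135301 (2010).

[8] C.-H. Hsueh et al., arXiv:1109.5480.

[9] S. Yu and L. Sanchez-Palencia, arXiv:2607.13623.

[10] M. Lewin and P. T. Nam, arXiv:2310.03495.

[11] J. B. Balewski, A. T. Krupp, A. Gaj, S. Hofferberth, R. Löw, and T. Pfau, New J. Phys. **16**, 063012 (2014).

[12] D. Balagué, J. A. Carrillo, T. Laurent, and G. Raoul, Arch. Ration. Mech. Anal. **209**, 1055 (2013).

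[13] J. A. Carrillo, A. Figalli, and F. S. Patacchini, arXiv:1607.08660. This work also derives a triangle inequality from the second variation, for pair energies.

[14] H. Weimer, R. Löw, T. Pfau, and H. P. Büchler, Phys. Rev. Lett. **101**, 250601 (2008); R. Löw et al., Phys. Rev. A **80**, 033422 (2009).

[15] V. Bach, J. Fröhlich, and I. M. Sigal, Adv. Math. **137**, 299 (1998).

[16] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).
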